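\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\var}{\textrm{-var}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}
\title{A short proof of Malliavin smoothness for\\
Gaussian rough differential equations\footnote{
{\bf Mathematics Subject Classification}: 60H07, 60L20, 60G15.
{\bf Keywords}: rough path theory, Malliavin calculus,
Ornstein--Uhlenbeck semigroup.}}
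\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Inahama's theorem that the solution of a rough
differential equation driven by a Gaussian rough path with complementary Young
regularity is Malliavin smooth. We rotate the noise towards an independent copy
and treat the angle as one more initial condition. Smoothness in this single real
parameter implies Malliavin smoothness, so no Malliavin derivative of the solution
has to be computed.
\end{abstract}

\section{Introduction and main result}

Fix $T>0$ and vector fields $V_0,\ldots,V_d$ on $\R^e$ of class $C_b^\infty$,
that is, smooth and bounded together with all their derivatives. We are concerned
with the rough differential equation (RDE)
\begin{equation}\label{rde}
dy_t=\sum_{i=1}^d V_i(y_t)\,dx^i_t+V_0(y_t)\,dt,
\qquad y_0\in\R^e,\quad 0\le t\le T.
\end{equation}
Its driver is the Young pairing $(\bx,\bm\lambda)$ of a geometric $p$-rough path
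$\bx\in G\Omega_p(\R^d)$ with the path $\lambda_t=t$.

The noise is a continuous centered Gaussian process $w=(w^1,\ldots,w^d)$ on
$[0,T]$ with $w_0=0$ and i.i.d.\ components. Write $(\cW,\cH,\mu)$ for its
abstract Wiener space and $R(s,t)=\E[w^1_sw^1_t]$ for its covariance. As in
\cite{ina}, we assume complementary Young regularity.

\medskip\noindent
{\bf (H)}: There are $\rho,q\in[1,2)$ and $p\in(2\rho,4)$ with $1/p+1/q>1$ such
that $R$ has finite 2D $\rho$-variation and $\cH$ embeds continuously in
$C_0^{q\var}([0,T],\R^d)$.

\medskip\noindent
Fractional Brownian motion with Hurst parameter $H>1/4$ is an example. Under
{\bf (H)}, $w$ has a natural lift $\bw\in G\Omega_p(\R^d)$. Let $\D_{r,k}$ be the
Gaussian Sobolev space with $k$ derivatives in $L^r(\mu)$, and let
$\D_\infty=\bigcap_{1<r<\infty}\bigcap_{k\ge0}\D_{r,k}$. The following theorem is
proved in Subsection \ref{subsec.proof}.

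\begin{tm}[Inahama \cite{ina}]\label{tm.main}
Assume {\bf (H)}, let $V_0,\ldots,V_d$ be $C_b^\infty$, and let $y$ solve
\eqref{rde} with $\bx=\bw$. Then $y_t\in\D_\infty(\R^e)$ for every $t\in[0,T]$.
\end{tm}

First-order differentiability of Gaussian RDEs goes back to Cass, Friz and
Victoir \cite{cfv}, and the moments of the Jacobian are due to Cass, Litterer and
Lyons \cite{cll}. Hairer and Pillai \cite{hp} treated higher derivatives for
fractional Brownian motion with $H>1/3$. In general, the difficulty is that
pathwise estimates bound the operator norm of $D^ny_t$, whereas its
Hilbert--Schmidt norm is needed. Inahama overcomes this by inserting an
independent copy $b$ of $w$ into the formula for $D^ny_t$. He builds the resulting
processes recursively as rough integrals and proves that their piecewise linear
approximations converge in every $L^r$, using a version of \cite{cll} that is
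uniform in the approximation. Later work quotes this result \cite{cl} or adapts
its proof \cite{cd}.

We keep Inahama's idea of lifting the pair $(w,b)$, but use it only to solve
\eqref{rde} with the noise
\[
w_\theta=w\cos\theta+b\sin\theta .
\]
The proof has two steps.
\begin{enumerate}
\item If $\theta\mapsto F(w_\theta)$ is a smooth curve in every $L^r$, then
$F\in\D_\infty$.
\item For $F=y_t$, the angle $\theta$ is an initial condition of a single RDE
with $C_b^\infty$ coefficients. Hence derivatives in $\theta$ are derivatives of a
finite-dimensional flow, and these have all moments.
\end{enumerate}
We need no formula for $D^ny_t$, no inverse Jacobian, no auxiliary rough
integrals, no moment bounds for approximations and no support theorem. The
standard facts that we quote are labelled (M), (R1), (R2) and (G1)--(G3). The
moment bound for the flow is proved here, and no lemma of \cite{ina} is used.

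The rotation $w_\theta$ is classical. It appears in Mehler's formula and in
Pisier's proof of Meyer's inequality \cite{pi}. The closest precedent for the
first step is the description of first-order and fractional Sobolev spaces by the
size of $F(w_\theta)-F(w)$; see Hirsch \cite{hi}, Geiss and Ylinen \cite{gy}, and,
for applications to It\^o equations, Geiss and Zhou \cite{gz}. The moment bound in
the second step comes from the method of \cite{cll} (see also \cite{fr}), whose
authors point out that it applies to higher derivatives of the flow. What we add
is the observation that this bound already implies Theorem \ref{tm.main}.

\section{Heuristics}

This section is motivation only. Let $F$ be a polynomial on $\R^n$, let $w,b$ be
independent standard Gaussian vectors, and let $\hat\E$ denote expectation in $b$.
Then
\[
\partial_\theta^2F(w_\theta)\big|_{\theta=0}
=\nabla^2F(w)\la b,b\ra-\nabla F(w)\la w\ra .
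\]
Applying $\hat\E$ gives $\Delta F(w)-w\cdot\nabla F(w)=LF(w)$, where $L$ is the
Ornstein--Uhlenbeck operator. So two derivatives in $\theta$ control $LF$,
independently of the dimension $n$. Likewise $2k$ derivatives should control
$L^kF$, which is what membership in $\D_{r,2k}$ requires.

\section{Rotation of the noise}

In this section $(\cW,\cH,\mu)$ is any abstract Wiener space. Let $(w,b)$ have law
$\mu\times\mu$, and let $\hat\E$ denote integration in $b$. For each
$\theta\in\R$, $w_\theta=w\cos\theta+b\sin\theta$ has law $\mu$. We use the
following description of the Sobolev spaces; see
\cite[Sections 1.4 and 1.5]{nu} or \cite{sh}.

\medskip\noindent
{\bf (M)} For $1<r<\infty$, Mehler's formula
\[
P_sF(w)=\hat\E\bigl[F\bigl(\mathrm{e}^{-s}w+\sqrt{1-\mathrm{e}^{-2s}}\,b\bigr)\bigr],
\qquad s\ge0,
\]
defines a strongly continuous contraction semigroup on $L^r(\mu)$. If $L$ is its
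generator on $L^r(\mu)$, then $\D_{r,2k}=(1-L)^{-k}L^r(\mu)=\Dom(L^k)$.

\medskip\noindent
This is one of the two usual definitions of $\D_{r,2k}$. It agrees with the
definition through $D$ by Meyer's equivalence, which can also be avoided
(Remark \ref{re.direct}).

\begin{pr}\label{pr.rot}
Let $1<r<\infty$ and $F\in L^r(\mu)$. If $\theta\mapsto F(w_\theta)$ is a
$C^\infty$ map from $\R$ to $L^r(\mu\times\mu)$, then $F\in\D_{r,k}$ for all $k$.
\end{pr}

\begin{proof}
For $|\theta|<\pi/2$ and $G\in L^r(\mu)$, set
\[
s(\theta)=-\log\cos\theta,\qquad u_G(\theta)=P_{s(\theta)}G .
\]
Let $\cS$ be the set of $G$ for which $u_G:(-\pi/2,\pi/2)\to L^r(\mu)$ is
$C^\infty$. Since $b$ and $-b$ have the same law,
$u_F(\theta)=\hat\E[F(w_\theta)]$. The operator
$\hat\E:L^r(\mu\times\mu)\to L^r(\mu)$ is bounded, so $F\in\cS$. By (M), it
suffices to show that every $G\in\cS$ satisfies $G\in\Dom(L)$ and $LG\in\cS$.

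Let $G\in\cS$. The function $u_G$ is even, so $u_G'(0)=0$. Since
$s(\theta)\sim\theta^2/2$, Taylor's formula gives
\[
\frac{P_{s(\theta)}G-G}{s(\theta)}\longrightarrow u_G''(0)
\qquad\text{in $L^r(\mu)$ as $\theta\downarrow0$.}
\]
Thus $G\in\Dom(L)$. It follows that $\frac{d}{ds}P_sG=P_sLG$, and hence
$u_G'(\theta)=\tan\theta\;u_{LG}(\theta)$. Therefore
\[
u_{LG}(\theta)=\frac{\theta}{\tan\theta}\int_0^1u_G''(v\theta)\,dv ,
\]
first for $\theta\neq0$ and then, by continuity, for $\theta=0$. The right-hand
side is $C^\infty$ on $(-\pi/2,\pi/2)$, so $LG\in\cS$.
\end{proof}

The last step is the familiar argument that a smooth even function is a smooth
function of $\theta^2$, a fact due to Whitney \cite{wh}.

\begin{re}\label{re.direct}
This remark is not used later. If $\D_{r,k}$ is defined through $D$, the
proposition for $r\ge2$ also has a direct proof without Meyer's equivalence. As in
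\cite{ina}, one reads the Hilbert--Schmidt norm from the top chaos in $b$. Put
$F_n=\partial_\theta^nF(w_\theta)|_{\theta=0}$. We claim that
\begin{equation}\label{hs}
n!\,\|D^nF\|_{\mathrm{HS}}^2\le\hat\E[F_n^2]\qquad\text{a.s.}
\end{equation}
Take an orthonormal basis $(\xi_i)\subset\cW^*$ of $\cH^*$, and put
$x=(\xi_i(w))_{i\le m}$ and $z=(\xi_i(b))_{i\le m}$. If $F=f(x)$ is a polynomial,
then $F_n$ is $\nabla^nf(x)\la z,\ldots,z\ra$ plus terms of lower degree in $z$.
Its projection on the Hermite polynomials of degree $n$ in $z$ has squared norm
$n!\|\nabla^nf(x)\|_{\mathrm{HS}}^2$, so \eqref{hs} is Bessel's inequality.

For general $F$, let $\Pi_m$ be the orthogonal projection of $L^2(\mu\times\mu)$
on the polynomials of degree at most $m$ in $(x,z)$. The rotations
$(w,b)\mapsto(w_\theta,w_{\theta+\pi/2})$ act as a unitary group preserving its
range, so they commute with $\Pi_m$. Hence $\Pi_mF$, which is a polynomial in $x$
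alone, satisfies $(\Pi_mF)_n=\Pi_mF_n\to F_n$ in $L^2$. By \eqref{hs} applied to
differences, $D^n\Pi_mF$ converges in $L^2$. Thus $F\in\D_{2,n}$ for all $n$, and
\eqref{hs} passes to the limit. In particular $D^nF\in L^r$ for all $n$.
Conditioning on $x$, and then truncating and mollifying in $\R^m$, approximates
$F$ by smooth cylindrical functionals in the norm of $\D_{r,k}$.
\end{re}

\section{Rough path theory}

From now on $p$ and $q$ are the exponents in {\bf (H)}. Derivatives of maps
between Euclidean spaces carry the operator norm of multilinear maps.

\subsection{Deterministic estimates of the flow}

A control is a continuous, nonnegative, superadditive function $\omega(s,t)$ of
$s\le t$ that vanishes on the diagonal. Two examples are
$\|h\|_{q\var,[s,t]}^q$ for $h\in C_0^{q\var}$ and
\[
\omega_\bx(s,t)=\sum_{i=1}^{[p]}\|\bx^i\|_{p/i\var,[s,t]}^{p/i}
\qquad\text{for }\bx\in G\Omega_p(\R^\ell).
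\]
Let $\alpha>0$. Cutting each time a control $\omega$ reaches $\alpha$, and using
superadditivity, we see that
\begin{equation}\label{cut}
\text{$[s,t]$ splits into at most $1+\omega(s,t)/\alpha$ intervals with
$\omega\le\alpha$.}
\end{equation}
We quote two deterministic facts.

\medskip\noindent
{\bf (R1)} (Lyons' continuity theorem; \cite[Theorems 10.14 and 10.26]{fv}.)
Let $U=(U_1,\ldots,U_\ell)$ be $C_b^\infty$ vector fields on a Euclidean space and
let $\bx\in G\Omega_p(\R^\ell)$. The RDE $dz=U(z)\,dx$ with $z_s=a$ has a unique
solution $z_t=\Phi_{s,t}(a)$. It is continuous in $(a,\bx)$, and it is the ODE
solution if $\bx$ is the lift of a path of bounded variation. Moreover
$\Phi_{s,t}=\Phi_{u,t}\circ\Phi_{s,u}$ for $s\le u\le t$, and there is $c=c(p,U)$
such that
\begin{equation}\label{apriori}
|\Phi_{s,t}(a)-a|\le c\,\omega_\bx(s,t)^{1/p}
\qquad\text{whenever }\omega_\bx(s,t)\le1 .
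\end{equation}

\medskip\noindent
{\bf (R2)} (Young translation; \cite[Section 9.4]{fv}, \cite[Lemma 3.1]{cll}.)
The translate $\tau_h\bx$ of $\bx$ by $h\in C_0^{q\var}$ is continuous in
$(\bx,h)$, and
\begin{equation}\label{transl}
\omega_{\tau_h\bx}(s,t)\le
c_{p,q}\bigl(\omega_\bx(s,t)+\|h\|_{q\var,[s,t]}^p\bigr).
\end{equation}
This covers the pairing $(\bx,\bm\lambda)$, which is the translate of $(\bx,0)$ by
$(0,\lambda)$.

\medskip
Smoothness of the flow is well known \cite[Chapter 11]{fv}, and so are bounds of
the following kind \cite{bc,bbrrs}. We derive both from (R1).

\begin{lm}\label{lm.flow}
In the setting of {\rm (R1)}, $\Phi_{0,t}$ is $C^\infty$. For each $k\ge1$ there
is $\alpha=\alpha(k,p,U)>0$ with the following property. If $[0,t]$ splits into
$N$ intervals with $\omega_\bx\le\alpha$, then for all $a$,
\[
|\Phi_{0,t}(a)-a|\le N,\qquad
|\nabla^j\Phi_{0,t}(a)|\le(2k)^{jN}\quad(1\le j\le k).
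\]
\end{lm}

\begin{proof}
We begin with one interval $[s,u]$ and a driver of bounded variation. By classical
ODE theory, $Z_v=(\nabla^j\Phi_{s,v}(a))_{0\le j\le k+1}$ solves the
differentiated system $dZ=\tilde U(Z)\,dx$ with $Z_s=(a,\mathrm{Id},0,\ldots,0)$.
Here $\tilde U$ is a polynomial in the last $k+1$ entries of $Z$, whose
coefficients are $C_b^\infty$ functions of the first entry. Multiply $\tilde U$ by
a smooth compactly supported function of the last $k+1$ entries that equals $1$
within distance $1$ of $(\mathrm{Id},0,\ldots,0)$. The new system has $C_b^\infty$
coefficients. By \eqref{apriori} there is $\alpha>0$ such that its solution stays
within distance $1$ of $Z_s$ on $[s,u]$ whenever $\omega_\bx(s,u)\le2\alpha$. That
solution then also solves the original system, so it equals $Z$. Hence, for all
$a$,
\begin{equation}\label{local}
|\Phi_{s,u}(a)-a|\le1,\qquad|\nabla^j\Phi_{s,u}(a)|\le2\quad(1\le j\le k+1).
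\end{equation}
A geometric rough path with $\omega_\bx(s,u)\le\alpha$ is a limit of such drivers,
and the flows converge pointwise by (R1). By the Arzel\`a--Ascoli theorem, its
flow $\Phi_{s,u}$ is $C^k$ and satisfies \eqref{local} for $j\le k$.

Now we compose $N$ such maps. The first bound is immediate. For the second,
suppose that $|\nabla^j\phi|\le2$ and $|\nabla^j\psi|\le K^j$ for $1\le j\le k$.
The chain rule writes $\nabla^j(\phi\circ\psi)$ as a sum over the partitions of
$\{1,\ldots,j\}$. There are at most $k^j$ terms, each of norm at most $2K^j$, so
$|\nabla^j(\phi\circ\psi)|\le(2kK)^j$. The bound follows by induction on $N$.
By \eqref{cut} a suitable splitting exists for every $k$, so $\Phi_{0,t}$ is
$C^\infty$.
\end{proof}

\subsection{Moments of the flow}

Let $w(m)$ be the $m$th dyadic piecewise linear approximation of $w$, and let
$\bw(m)$ be its lift.

\medskip\noindent
{\bf (G1)} (\cite[Theorem 15.42]{fv}.) Under {\bf (H)}, $\bw(m)$ converges in
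probability in $G\Omega_p(\R^d)$. The limit is the natural lift $\bw$.

\medskip\noindent
To fix a version, choose an almost surely convergent subsequence, and let
$\cW_0\subset\cW$ be the Borel set on which it converges. Let $\bw=\cL(w)$ be the
limit on $\cW_0$ and the zero rough path elsewhere.

\begin{lm}\label{lm.mom}
Assume {\bf (H)}, let $V_0,\ldots,V_d$ be $C_b^\infty$, and let $\Phi$ be the flow
of \eqref{rde} with $\bx=\cL(w)$. For all $k\ge1$ and $t\in[0,T]$, the random
variable
\[
M_k(w)=\sup_a|\Phi_{0,t}(a)-a|+\max_{1\le j\le k}\sup_a|\nabla^j\Phi_{0,t}(a)|
\]
belongs to $L^r(\mu)$ for every $r<\infty$.
\end{lm}

We prove this in Section \ref{sec.mom}. The dimensions $d$ and $e$ in the lemma
are arbitrary.

\subsection{Proof of main theorem}\label{subsec.proof}

Fix $t$, and write $F(w)=y_t$. The process $(w,b)$ has $2d$ i.i.d.\ components
with covariance $R$, and its Cameron--Martin space is $\cH\oplus\cH$. So it
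satisfies {\bf (H)}. Its natural lift drives the following RDE on $\R^e\times\R$:
\begin{equation}\label{aug}
\begin{aligned}
dY_s&=\sum_{i=1}^dV_i(Y_s)\bigl(\cos\Theta_s\,dw^i_s+\sin\Theta_s\,db^i_s\bigr)
+V_0(Y_s)\,ds, &\quad Y_0&=y_0,\\
d\Theta_s&=0, &\Theta_0&=\theta .
\end{aligned}
\end{equation}
Write $Y(\theta)$ for $Y_t$. The coefficients of \eqref{aug} are $C_b^\infty$, and
$\theta$ is a coordinate of the initial point. By Lemmas \ref{lm.flow} and
\ref{lm.mom}, $Y$ is pathwise smooth in $\theta$, and
$\sup_\theta|Y^{(n)}(\theta)|\in L^r(\mu\times\mu)$ for all $n\ge0$ and
$r<\infty$. Taylor's formula gives
\[
\bigl|Y^{(n)}(\theta+\ve)-Y^{(n)}(\theta)-\ve Y^{(n+1)}(\theta)\bigr|
\le\frac{\ve^2}{2}\sup_{\eta}|Y^{(n+2)}(\eta)| .
\]
Hence $\theta\mapsto Y(\theta)$ is $C^\infty$ with values in
$L^r(\mu\times\mu;\R^e)$.

We next check that, for each fixed $\theta$,
\begin{equation}\label{ident}
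Y(\theta)=F(w_\theta)\qquad\text{a.s.}
\end{equation}
If $(w,b)$ is replaced by $(w(m),b(m))$, then \eqref{aug} becomes the ODE
\eqref{rde} driven by $w(m)\cos\theta+b(m)\sin\theta=w_\theta(m)$. We apply (G1)
and the continuity statements in (R1) and (R2) twice. Applied to $(w,b)$, they
show that the solution of this ODE at time $t$ converges in probability to
$Y(\theta)$. Applied to $w_\theta$, which has law $\mu$, they show that it
converges in probability to $F(w_\theta)$. This proves \eqref{ident}.

Thus $Y(\theta)$ and $F(w_\theta)$ are the same curve in $L^r$. Proposition
\ref{pr.rot}, applied to each component of $F$ and each $r\in(1,\infty)$, gives
$y_t\in\D_\infty(\R^e)$. \qed

\section{Proof of Lemma \ref{lm.mom}}\label{sec.mom}

We follow the idea of Cass, Litterer and Lyons \cite{cll}, but cut the time
interval according to the Cameron--Martin path. Two more standard facts are
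needed.

\medskip\noindent
{\bf (G2)} (\cite[Lemma 15.58]{fv}.) Under {\bf (H)}, $\cL(w+h)=\tau_h\cL(w)$ for
all $w\in\cW_0$ and $h\in\cH$. (Indeed, $h(m)\to h$ in $q'$-variation for every
$q'>q$, and (R2) still holds for $q'$ close to $q$.)

\medskip\noindent
{\bf (G3)} (Borell's inequality \cite{bo}.) Let $A\subset\cW$ be a Borel set with
$\mu(A)\ge1/2$, and let $\kappa\ge0$. Every Borel set containing
$\{w+h: w\in A,\ \|h\|_\cH\le\kappa\}$ has measure at least
$1-\exp(-\kappa^2/2)$.

\medskip
The function $M_k$ is Borel, because derivatives are limits of difference
quotients and the suprema may be taken over rational $a$. Choose $K$ so large that
\[
A=\{w\in\cW_0:\ \omega_{\cL(w)}(0,T)\le K\}
\]
has measure at least $1/2$. Let $w\in A$ and $h\in\cH$, and put
$\bx=(\cL(w+h),\bm\lambda)$.

By \eqref{cut}, $[0,t]$ splits into at most $1+\|h\|_{q\var}^q$ intervals on which
the $q$-variation of $h$ is at most $1$. On each of them, (G2) and two
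applications of \eqref{transl} give
\[
\omega_\bx\le K':=c_{p,q}\bigl(c_{p,q}(K+1)+T^p\bigr).
\]
Let $\alpha$ be as in Lemma \ref{lm.flow}. By \eqref{cut} again, each of these
intervals splits into at most $1+K'/\alpha$ intervals with $\omega_\bx\le\alpha$.
So Lemma \ref{lm.flow} applies with $N\le(1+K'/\alpha)(1+\|h\|_{q\var}^q)$.
Together with the embedding in {\bf (H)}, it gives a constant $C$ such that
\[
M_k(w+h)\le\exp\bigl(C(1+\|h\|_\cH^q)\bigr)\qquad(w\in A,\ h\in\cH).
\]
By (G3),
\[
\mu\bigl(M_k>\exp(C(1+\kappa^q))\bigr)\le\exp(-\kappa^2/2)\qquad(\kappa\ge0).
\]
Since $q<2$, we conclude that for every $r\in[1,\infty)$,
\[
\E[M_k^r]\le\exp(rC)+\sum_{n=0}^\infty
\exp\Bigl(rC\bigl(1+(n+1)^q\bigr)-\frac{n^2}{2}\Bigr)<\infty .
\]
This proves Lemma \ref{lm.mom}, and with it Theorem \ref{tm.main}. \qed

\end{document}
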